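\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tQ}{\tilde{\mathcal{Q}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\fw}{fw}

\title{Root polytopes and the greedoid polynomial of arbitrary directed branching greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
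T\'othm\'er\'esz showed that the greedoid polynomial of an Eulerian branching greedoid, read backwards, is the $h^*$-polynomial of the root polytope of the cographic matroid. We remove the Eulerian assumption. After adding enough edges that point to the root, the dual complex of any directed branching greedoid triangulates the part of the root polytope visible from the origin, and the greedoid polynomial counts the lattice points between the origin and the polytope. This region cannot in general be replaced by a convex polytope.

We also obtain root-independent coefficientwise bounds for the greedoid polynomial of every rooted digraph, and determine when they are attained. Finally, we show that for bidirected regular matroids, a greedoid triangulates the dual root polytope only if the matroid is graphic and the bases of the greedoid are the spanning arborescences.
\end{abstract}

\maketitle

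\section{Introduction}

Let $G=(V,E)$ be a digraph in which every vertex can be reached from $v_0$, and put $g=|E|-|V|+1$. The spanning arborescences rooted at $v_0$ are the bases of a greedoid, and their number is refined by the greedoid polynomial $\lambda_{G,v_0}$ of Bj\"orner, Korte and Lov\'asz \cite{BKL}. We mostly use its reverse
$$p_{G,v_0}(t)=t^{g}\lambda_{G,v_0}(t^{-1}),$$
which is the parking function enumerator \cite{Chan}. For Eulerian digraphs, Perrot and Pham \cite{PP} and Chan \cite{Chan} proved that the choice of $v_0$ does not matter. T\'othm\'er\'esz \cite[Theorem 1.1]{Toth} explained this geometrically. Take a totally unimodular matrix representing the oriented dual of the graphic matroid of $G$, and let the root polytope $\cQ_G$ be the convex hull of its columns. Her theorem\footnote{In the arXiv version of \cite{Toth} the exponent $g$ is printed as $|V|-1$. It should be the rank of the dual matroid, as the directed triangle shows.} states that $p_{G,v_0}=h^*_{\cQ_G}$ if $G$ is Eulerian.

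Here we extend this theorem to all directed branching greedoids. An edge pointing to $v_0$ lies in no arborescence, so we can add such edges without changing $p_{G,v_0}$. If we add enough of them, then the greedoid appears on the side of the root polytope that faces the origin. Let $\tQ_G=\conv(\{0\}\cup\cQ_G)$ be the extended root polytope, let $\Ehr$ denote the Ehrhart series, and let $\overleftarrow{G}$ be $G$ with all edges reversed. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $G$ be any digraph in which every vertex can be reached from $v_0$. Let $H$ be obtained from $G$ by adding edges pointing to $v_0$ (possibly none), so that at each vertex other than $v_0$ the out-degree is at least the in-degree. Then the complements of the spanning arborescences of $H$ rooted at $v_0$ give a unimodular triangulation of the part of $\cQ_H$ visible from the origin, and
$$\Ehr_{\tQ_H}(t)-\Ehr_{\cQ_H}(t)=\frac{t\,p_{G,v_0}(t)}{(1-t)^{|E(H)|-|V|+2}}.$$
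Moreover, $h^*_{\tQ_H}=p_{\overleftarrow H,v_0}$.
\end{thm}

If $G$ is Eulerian, we can take $H=G$. Then all of $\cQ_G$ is visible and $\tQ_G$ is a pyramid of height one over it. We get back the theorem of \cite{Toth}, together with the invariance under reversing all edges. If $H$ is not Eulerian, then the formula reads
$$\lambda_{G,v_0}(t)=t^{g+1}\left(h^*_{\tQ_H}(t^{-1})-h^*_{\cQ_H}(t^{-1})\right).$$
For a suitable $H$, one can even read off $\lambda_{G,v_0}$ from $h^*_{\cQ_H}$ alone (Corollary \ref{cor:single}). One might hope that $p_{G,v_0}$ is always itself the $h^*$-polynomial of some polytope. This is false, already for a strongly connected digraph on three vertices (Proposition \ref{prop:nopolytope}).

Next, we ask what the polytopes of $G$ itself say about its greedoid polynomials. Define
\begin{equation}\label{eq:IJ}
I_G(t)=h^*_{\tQ_G}(t),\qquad J_G(t)=\frac{(1-t)^{g+1}}{t}\left(\Ehr_{\tQ_G}(t)-\Ehr_{\cQ_G}(t)\right).
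\end{equation}
These polynomials do not involve a root, and they are the same for $G$ and $\overleftarrow G$. For Eulerian digraphs both are equal to $h^*_{\cQ_G}$, so the next theorem also contains that of \cite{Toth}. For $v\neq v_0$, let $D_v$ be the set of vertices $w$ such that every directed path from $v_0$ to $w$ contains $v$. We write $d^-(S)$ and $d^+(S)$ for the number of edges entering and leaving a vertex set $S$.

\begin{thm}\label{thm:bounds}
Let $G$ be any digraph in which every vertex can be reached from $v_0$. Then, coefficient by coefficient,
$$J_G\leq p_{G,v_0}\leq I_G.$$
We have $p_{G,v_0}=I_G$ if and only if $d^-(D_v)\geq d^+(D_v)$ for all $v\neq v_0$. We have $p_{G,v_0}=J_G$ if and only if $d^-(D_v)\leq d^+(D_v)$ for all $v\neq v_0$.
\end{thm}

In Section \ref{sec:formula} we complement these bounds with an exact formula, which expresses $I_G$, $J_G$ and $h^*_{\cQ_G}$ for any connected digraph through the greedoid polynomials of its induced subgraphs.

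Root polytopes are defined in \cite{Toth} for all regular oriented matroids. It is therefore natural to try to drop the assumption that the matroid is graphic, and to look for a greedoid that triangulates the dual root polytope of an arbitrary Eulerian regular oriented matroid. Every regular oriented matroid $M$ gives an Eulerian one, $M^\pm$, by adding an oppositely directed copy of each element. For a digraph $G$ we define $G^\pm$ in the same way. We show that for these matroids, arborescences are the only possibility.

\begin{thm}\label{thm:matroid}
Let $M$ be a regular oriented matroid. The dual complex of a greedoid on the ground set of $M^\pm$ triangulates the root polytope of the dual of $M^\pm$ if and only if $M$ is the oriented matroid of a connected digraph $G$ such that the bases of the greedoid are the spanning arborescences of $G^\pm$ rooted at some fixed vertex.
\end{thm}

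Our method is to view a point of the cone over $\cQ_G$ as a nonnegative length function on the edges, given up to potential differences. Each root selects one representative, namely the reduced lengths known from shortest path algorithms. The representatives of smallest and largest total length describe the far and the near side of $\cQ_G$. Theorems \ref{thm:main} and \ref{thm:bounds} come from comparing these three.

The closest earlier work besides \cite{Toth} is by K\'alm\'an and T\'othm\'er\'esz. They treated planar Eulerian digraphs in \cite{KT1}. In \cite{KT2} they study $I_G$, as the interior polynomial of the cographic matroid, and compute its degree. They also compute the degree of $p_{G,v_0}$ for all rooted digraphs, by a separate argument, since outside the Eulerian case the two polynomials need not agree. In \cite{KT3} they dissect extended root polytopes using circuit signatures, and the statement about $I_G$ in our Proposition \ref{prop:sides} is essentially the cographic form of that construction.

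\section{Preliminaries}

\subsection{Directed graphs}

We allow loops and parallel edges. Throughout, $G=(V,E)$ is a weakly connected digraph with $n\geq2$ vertices and $m$ edges, and $g=m-n+1$. For $\theta\in\R^V$ and $S\subseteq V$ we put $\theta(S)=\sum_{v\in S}\theta(v)$. Let $\beta(v)=d^-(v)-d^+(v)$, so that $\beta(S)=d^-(S)-d^+(S)$. Thus $G$ is Eulerian exactly if $\beta=0$.

For $y\in\R^V$, let $\delta y\in\R^E$ have value $y(v)-y(u)$ on an edge from $u$ to $v$. For instance, $\delta\one_S$ is $1$ on the edges entering $S$, it is $-1$ on the edges leaving $S$, and it is $0$ elsewhere. Writing $|\ell|=\sum_{e}\ell(e)$ for $\ell\in\R^E$, we have
\begin{equation}\label{eq:total}
|\ell+\delta y|=|\ell|+\beta\cdot y.
\end{equation}
By a \emph{level set} of $y$ we mean a set $\{v\mid y(v)>c\}$ different from $\emptyset$ and $V$. Up to an additive constant, $y$ is a positive combination of the indicator vectors of its level sets.

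\subsection{Greedoids}

A \emph{greedoid} is a family of subsets of a finite set, called feasible, with the following properties. The empty set is feasible, every nonempty feasible set stays feasible after deleting a suitable element, and if $X,Y$ are feasible with $|X|<|Y|$, then $X+e$ is feasible for some $e\in Y-X$. Maximal feasible sets are called bases. The \emph{dual complex} consists of the sets that are disjoint from some basis, and the greedoid polynomial is its $h$-polynomial \cite{BKL}.

For the directed branching greedoid, whose feasible sets are the arborescences rooted at $v_0$, this means that $\lambda_{G,v_0}(t)=\sum_X(t-1)^{g-|X|}$, where $X$ runs over the dual complex. Passing to complements,
\begin{equation}\label{eq:p}
p_{G,v_0}(t)=\sum_Z t^{m-|Z|}(1-t)^{|Z|-n+1},
\end{equation}
where $Z$ runs over the edge sets containing a spanning arborescence rooted at $v_0$. An edge pointing to $v_0$ contributes a factor $t+(1-t)=1$, so it indeed has no effect. We use \eqref{eq:p} as the definition of $p$ for induced subgraphs as well. It gives $1$ for a single vertex, and $0$ if there is no spanning arborescence.

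\subsection{Root polytopes}

Let $A$ be a totally unimodular matrix representing the oriented dual of the graphic matroid of $G$, with columns $a_e$ for $e\in E$. Its signed circuits are the signed elementary cuts of $G$. Hence $A$ has rank $g$ and
$$\ker A=\{\delta y\mid y\in\R^V\}.$$
This is all we use about $A$, apart from total unimodularity. The polytope $\tQ_G$ has dimension $g$. By \eqref{eq:total}, $\cQ_G$ has dimension $g-1$ if $G$ is Eulerian, and $g$ otherwise.

We say that a simplicial complex on $E$ \emph{triangulates} a set $P$ if $\ell\mapsto A\ell$ is a bijection onto $P$ from the set of those $\ell\geq0$ with $|\ell|=1$ whose support is a face. We use the same definition for the root polytope of any totally unimodular matrix. Simplices spanned by linearly independent columns are unimodular.

Let $K$ be the cone generated by the columns, and let $K_\Z$ be its set of integer points. The \emph{fiber} of $x\in K$ is the polyhedron
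$$\Phi(x)=\{\ell\in\R^E\mid \ell\geq0,\ A\ell=x\}.$$
If $x\in K_\Z$, then its vertices are integral by total unimodularity \cite[Chapter 19]{Schrijver}. Let $\mu(x)$ and $\nu(x)$ be the minimum and the supremum of $|\ell|$ over $\Phi(x)$. On $K_\Z$ these are integers, except that $\nu$ may be infinite. A point $x\in K$ lies in $k\tQ_G$ if and only if $\mu(x)\leq k$, and it lies in $k\cQ_G$ if and only if $\mu(x)\leq k\leq\nu(x)$.

\subsection{Ehrhart theory}

For a rational polytope $P$, the coefficient of $t^k$ in $\Ehr_P(t)$ is the number of integer points of $kP$. For a lattice polytope, $h^*_P(t)=(1-t)^{\dim P+1}\Ehr_P(t)$. With the convention $t^\infty=0$, the above description of the dilates turns \eqref{eq:IJ} into
\begin{equation}\label{eq:munu}
\sum_{x\in K_\Z}t^{\mu(x)}=\frac{I_G(t)}{(1-t)^g},\qquad \sum_{x\in K_\Z}t^{\nu(x)}=\frac{J_G(t)}{(1-t)^g}.
\end{equation}
If $G$ is Eulerian, then $\mu=\nu$, and hence $I_G=J_G=h^*_{\cQ_G}$. Otherwise
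\begin{equation}\label{eq:hQ}
h^*_{\cQ_G}(t)=I_G(t)-tJ_G(t).
\end{equation}

We will need two standard facts. The first one is the existence of regular triangulations, see \cite{DRS} or \cite[Chapter 8]{Sturmfels}.

\begin{fact}\label{fact:regular}
Let $c_1,\dots,c_m$ be vectors with last coordinate $1$, and let $\omega\in\R^m$ avoid a certain finite set of hyperplanes. Then there is a family of linearly independent subsets of the $c_i$ whose cones triangulate the cone generated by $c_1,\dots,c_m$, and which has the following property. If $\ell\geq0$ is supported on a member of the family, then $\omega\cdot\ell\leq\omega\cdot\ell'$ for all $\ell'\geq0$ with $\sum\ell'_ic_i=\sum\ell_ic_i$.
\end{fact}

The second one follows by tiling a cone with translates of a half-open parallelepiped, as in \cite[Chapter 3]{BR}.

\begin{fact}\label{fact:halfopen}
Take the cone generated by $d+1$ linearly independent integer vectors with last coordinate $1$, and remove any set of its facets. The sum of $t^k$ over the remaining integer points $(x,k)$ is of the form $f(t)/(1-t)^{d+1}$, where $f$ is a polynomial with nonnegative coefficients.
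\end{fact}

\section{Realizing the dual complex as the visible part of a root polytope}

In this section we prove Theorem \ref{thm:main}. It is convenient to work with the following generalization of a root.

\begin{defn}
A \emph{demand} is a vector $\theta\in\R^V$ such that $\theta(V)=0$, and $\theta(S)\neq0$ for all $\emptyset\neq S\subsetneq V$. An edge set $Z$ \emph{serves} $\theta$ if every set $S$ with $\theta(S)<0$ is left by some edge of $Z$. We put
$$h_\theta(t)=\sum_{Z\text{ serves }\theta}t^{m-|Z|}(1-t)^{|Z|-n+1}.$$
A vector $\ell\geq0$ is \emph{$\theta$-reduced} if $\{e\mid\ell(e)=0\}$ serves $\theta$.
\end{defn}

We say that $\theta$ is \emph{rooted at $v_0$} if $\theta(v)>0$ for all $v\neq v_0$. In this case $\theta(S)<0$ exactly if $v_0\in S\neq V$. Hence $Z$ serves $\theta$ if and only if $v_0$ reaches every vertex in $Z$, and $Z$ serves $-\theta$ if and only if every vertex reaches $v_0$ in $Z$. By \eqref{eq:p},
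\begin{equation}\label{eq:rooted}
h_\theta=p_{G,v_0}\quad\text{and}\quad h_{-\theta}=p_{\overleftarrow G,v_0}\qquad\text{if $\theta$ is rooted at $v_0$.}
\end{equation}

\begin{lemma}\label{lem:reduced}
Suppose that $E$ serves the demand $\theta$. Then for every $x\in K$, the fiber $\Phi(x)$ contains exactly one $\theta$-reduced vector $\ell_\theta(x)$, and this vector is integral if $x$ is. If $\ell_\theta(x)+\delta y\geq0$, then $\theta(S)>0$ for every level set $S$ of $y$.
\end{lemma}
\begin{proof}
Suppose that $Z$ serves $\theta$ and that $\delta y\geq0$ on $Z$. Then no edge of $Z$ leaves a level set $S$ of $y$, and so $\theta(S)>0$. In particular, $\theta\cdot y>0$ unless $y$ is constant. This proves the last statement. It also proves uniqueness: if $\ell$ and $\ell+\delta y$ were distinct reduced vectors, then both $\theta\cdot y$ and $\theta\cdot(-y)$ would be positive.

For existence, fix $\ell_0\in\Phi(x)$. As $\theta(V)=0$, the rule $\ell_0+\delta y\mapsto\theta\cdot y$ defines an affine function on $\Phi(x)$. By the first paragraph with $Z=E$, it increases along every ray contained in $\Phi(x)$. Hence it attains its minimum at a vertex $\ell$, which is integral if $x$ is. If $\theta(S)<0$ and $\ell$ were positive on all edges leaving $S$, then for small $\varepsilon>0$ the vector $\ell+\varepsilon\delta\one_S$ would lie in $\Phi(x)$ and give a smaller value. Thus $\ell$ is reduced.
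\end{proof}

In the situation of the lemma, put $\rho_\theta(x)=|\ell_\theta(x)|$. The points of $K_\Z$ are in bijection with the integral reduced vectors. Grouping these according to their sets of zeros, we get
\begin{equation}\label{eq:rho}
\sum_{x\in K_\Z}t^{\rho_\theta(x)}=\sum_{Z\text{ serves }\theta}\left(\frac t{1-t}\right)^{m-|Z|}=\frac{h_\theta(t)}{(1-t)^g}.
\end{equation}
A set $Z$ serving $\theta$ meets every cut, so the columns $a_e$ with $e\notin Z$ are linearly independent. The function $\rho_\theta$ is linear on the cone they generate. These finitely many cones cover the convex set $K$, hence $\rho_\theta$ is Lipschitz continuous on $K$.

Call a demand $\theta$ \emph{compatible} with $G$ if $\theta(S)\beta(S)\geq0$ for all $S\subseteq V$. Such demands exist: take $\beta+\varepsilon\theta_0$, where $\theta_0$ is any demand and $\varepsilon>0$ is small.

\begin{prop}\label{prop:sides}
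Let $\theta$ be compatible with $G$. Then $E$ serves $\theta$, and $\mu=\rho_\theta$. If $G$ is strongly connected, then $\nu=\rho_{-\theta}$, and otherwise $\nu=\infty$ everywhere. In both cases,
$$I_G=h_\theta\quad\text{and}\quad J_G=h_{-\theta}.$$
\end{prop}
\begin{proof}
If $\theta(S)<0$, then $d^+(S)\geq d^-(S)$, and so $d^+(S)>0$ because $G$ is connected. Thus $E$ serves $\theta$. Any element of $\Phi(x)$ has the form $\ell_\theta(x)+\delta y$. By Lemma \ref{lem:reduced} and compatibility, $\beta(S)\geq0$ for all level sets $S$ of $y$. Hence $\beta\cdot y\geq0$, and \eqref{eq:total} gives $\mu=\rho_\theta$. Now $I_G=h_\theta$ by \eqref{eq:munu} and \eqref{eq:rho}.

If $G$ is strongly connected, then $E$ serves every demand. The same argument for $-\theta$ gives $\beta\cdot y\leq0$, hence $\nu=\rho_{-\theta}$ and $J_G=h_{-\theta}$.

Otherwise there is a set $S$ with $d^+(S)=0<d^-(S)$. Adding positive multiples of $\delta\one_S$ shows that $\nu=\infty$, so $J_G=0$. Also $\beta(S)>0$, so $-\theta(S)<0$. Thus no edge set serves $-\theta$, and $h_{-\theta}=0$.
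\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $p_{H,v_0}=p_{G,v_0}$, we may assume that $H=G$. Thus $\beta(v)\leq0$ for all $v\neq v_0$. Let $\theta$ be rooted at $v_0$. A nonempty set $S$ avoiding $v_0$ has $\theta(S)>0$ and $\beta(S)\leq0$, and both signs are reversed for its complement. Hence $-\theta$ is compatible with $G$. By Proposition \ref{prop:sides} and \eqref{eq:rooted}, we have $J_G=p_{G,v_0}$ and $I_G=p_{\overleftarrow G,v_0}$. These are the two formulas of the theorem.

As $E$ serves both $\theta$ and $-\theta$, the digraph is strongly connected, so $\nu=\rho_\theta$. For $x\in\cQ_G$ and $c\geq0$, we have $cx\in\cQ_G$ exactly if $c\mu(x)\leq1\leq c\nu(x)$. Therefore $x$ is the first point of $\cQ_G$ on its ray if and only if $\nu(x)=1$. In other words, the visible part of $\cQ_G$ is $\{x\in K\mid\rho_\theta(x)=1\}$. The $\theta$-reduced vectors are the nonnegative vectors supported on a face of the dual complex. By Lemma \ref{lem:reduced}, the dual complex triangulates this set. Its simplices are spanned by linearly independent columns, so they are unimodular.
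\end{proof}

If we add many edges, then the first coefficients of $h^*_{\tQ_H}$ depend only on $n$, and one polytope suffices.

\begin{coroll}\label{cor:single}
Suppose that every vertex of $G$ can be reached from $v_0$. Let $H$ be obtained by adding $m+1$ edges from each vertex $v\neq v_0$ to $v_0$, and write $h^*_{\cQ_H}(t)=\sum_kh^*_kt^k$. Then
$$\lambda_{G,v_0}(t)=\sum_{k=1}^{g+1}\left(\binom{n-2+k}{k}-h^*_k\right)t^{g+1-k}.$$
\end{coroll}
\begin{proof}
Let $\theta$ be rooted at $v_0$. A nonnegative integer vector on $E(H)$ with $|\ell|\leq m$ vanishes on a new edge at each vertex $v\neq v_0$, so it is $(-\theta)$-reduced. By \eqref{eq:rooted} and \eqref{eq:rho}, the polynomial $p_{\overleftarrow H,v_0}$ agrees with $(1-t)^{-(n-1)}$ in degrees up to $m$. As $H$ is not Eulerian, Theorem \ref{thm:main} gives $t\,p_{G,v_0}=p_{\overleftarrow H,v_0}-h^*_{\cQ_H}$. The left side has degree at most $g+1\leq m$, and the formula follows.
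\end{proof}

\begin{ex}\label{ex:three}
Let $V=\{v_0,u,w\}$. Take one copy each of the edges $v_0u$, $v_0w$, $uw$, and three copies each of $wu$ and $uv_0$. This digraph is strongly connected, and we can take $H=G$ in Theorem \ref{thm:main}. Sorting the terms of \eqref{eq:p} according to which of the two edges leaving $v_0$ belong to $Z$, we find
$$p_{G,v_0}=1+t+t(1+t+t^2)=1+2t+t^2+t^3.$$
Every vertex reaches $v_0$ in $Z$ exactly if $Z$ contains a copy of $wu$ and a copy of $uv_0$. Hence $h^*_{\tQ_G}=(1+t+t^2)^2$, and $h^*_{\cQ_G}=h^*_{\tQ_G}-t\,p_{G,v_0}=1+t+t^2+t^3$.
\end{ex}

This example shows that the theorem of \cite{Toth} cannot be extended word for word, whatever polytope one chooses. The argument is the one behind Stanley's inequalities \cite{Stanley}.

\begin{prop}\label{prop:nopolytope}
For the digraph of Example \ref{ex:three}, there is no rational polytope $P$ and integer $d$ with $\Ehr_P(t)=p_{G,v_0}(t)/(1-t)^{d+1}$.
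\end{prop}
\begin{proof}
Suppose that $P$ is such a polytope. The order of the pole at $1$ shows that $\dim P=d$, and the linear term shows that $P$ has $d+3$ integer points. By Ehrhart--Macdonald reciprocity \cite[Chapter 4]{BR}, the integer points in the relative interiors of $kP$, for $k\geq1$, are counted by
$$(-1)^{d+1}\Ehr_P(t^{-1})=\frac{t^{d-2}(1+t+2t^2+t^3)}{(1-t)^{d+1}}.$$
Thus $(d-2)P$ has an interior integer point $z$, and $(d-1)P$ has exactly $d+2$ of them. But adding $z$ to the integer points of $P$ gives $d+3$ interior integer points of $(d-1)P$.
\end{proof}

\section{Root-independent bounds for the greedoid polynomial}

In this section every vertex can be reached from $v_0$. We write $\rho=\rho_\theta$ for a demand $\theta$ rooted at $v_0$; this function does not depend on the choice of $\theta$. Clearly $\mu\leq\rho\leq\nu$. By \eqref{eq:munu}, \eqref{eq:rooted} and \eqref{eq:rho},
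\begin{equation}\label{eq:gaps}
\sum_{\mu(x)\leq k<\rho(x)}t^k=\frac{I_G-p_{G,v_0}}{(1-t)^{g+1}},\qquad
\sum_{\rho(x)\leq k<\nu(x)}t^k=\frac{p_{G,v_0}-J_G}{(1-t)^{g+1}},
\end{equation}
where the sums run over pairs $(x,k)\in K_\Z\times\Z$. We split Theorem \ref{thm:bounds} into two lemmas.

\begin{lemma}\label{lem:nonneg}
Both numerators in \eqref{eq:gaps} have nonnegative coefficients.
\end{lemma}

\begin{lemma}\label{lem:equality}
We have $\rho=\mu$ on $K_\Z$ if and only if $\beta(D_v)\geq0$ for all $v\neq v_0$. We have $\rho=\nu$ on $K_\Z$ if and only if $\beta(D_v)\leq0$ for all $v\neq v_0$.
\end{lemma}

The idea for the first lemma is that the dual complex cuts $\cQ_G$ into two parts, and both parts can be triangulated by lattice simplices. We then make the simplices disjoint by the half-open decomposition of K\"oppe and Verdoolaege \cite{KV}.

\begin{proof}[Proof of Lemma \ref{lem:nonneg}]
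If $G$ is Eulerian, both sums are empty. Suppose that it is not, and let $W$ be the column space of $A$. The vectors $(a_e,1)$ span $W\times\R$, and they generate the $(g+1)$-dimensional cone
$$C=\{(x,k)\in K\times\R\mid\mu(x)\leq k\leq\nu(x)\}.$$

For $\omega\in\R^E$, let $\theta(v)=\omega\cdot\delta\one_v$ be the net inflow at $v$, so that $\omega\cdot\delta y=\theta\cdot y$. The vectors $\omega$ for which $\theta$ is rooted at $v_0$ form a nonempty open set. Choose one to which Fact \ref{fact:regular} applies, and take the resulting triangulation of $C$. By Lemma \ref{lem:reduced}, $\ell_\theta(x)$ is the unique minimizer of $\omega\cdot\ell$ on $\Phi(x)$.

Let $(x,k)$ be an interior point of a maximal cone $\sigma$ of the triangulation. Then $(x,k)=(A\ell,|\ell|)$ for some $\ell\geq0$ whose support consists of the $g+1$ generators of $\sigma$. If $k=\rho(x)$, then Fact \ref{fact:regular} gives $\omega\cdot\ell\leq\omega\cdot\ell_\theta(x)$, and so $\ell=\ell_\theta(x)$. This is impossible, since $\ell_\theta(x)$ has at most $g$ nonzero entries. By continuity, $k-\rho(x)$ has constant sign in the interior of $\sigma$. We call $\sigma$ positive or negative accordingly.

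By Proposition \ref{prop:sides}, the functions $\mu$, $\rho$ and $\nu$ (if finite) have a common Lipschitz constant $\kappa$ on $K$. Choose $\xi\in K$ with $\kappa\|\xi\|<1$, such that $q=(\xi,1)$ lies on no hyperplane of $W\times\R$ spanned by vectors $(a_e,1)$. This is possible because $K$ has nonempty interior in $W$. For a maximal cone $\sigma$, let
$$\sigma^q=\{z\mid z+\varepsilon q\in\sigma\text{ for all sufficiently small }\varepsilon>0\}.$$
This is $\sigma$ with some facets removed. For each $z\in W\times\R$, the points $z+\varepsilon q$ with small $\varepsilon>0$ lie either all outside $C$, or all in the interior of one maximal cone. In particular, the sets $\sigma^q$ are disjoint.

Now $x+\varepsilon\xi\in K$ for all small $\varepsilon>0$ if and only if $x\in K$. If $x\in K$ and $f$ is one of $\mu$, $\rho$ and $\nu$ (if finite), then $k+\varepsilon-f(x+\varepsilon\xi)$ is continuous and strictly increasing in $\varepsilon\geq0$. So for small $\varepsilon>0$ it is positive if $k\geq f(x)$, and negative if $k<f(x)$. It follows that
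\begin{align*}
\bigsqcup_{\sigma\text{ negative}}\sigma^q&=\{(x,k)\in K\times\R\mid\mu(x)\leq k<\rho(x)\},\\
\bigsqcup_{\sigma\text{ positive}}\sigma^q&=\{(x,k)\in K\times\R\mid\rho(x)\leq k<\nu(x)\}.
\end{align*}
Fact \ref{fact:halfopen} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equality}]
Any two of the sets $D_v$ are disjoint or nested. Indeed, let $u\neq v$ and $w\in D_u\cap D_v$. Take a path from $v_0$ to $w$, and suppose that it meets $u$ before $v$. Then $v\in D_u$, since otherwise we could reach $w$ while avoiding $u$. Hence $D_v\subseteq D_u$.

Let $\ell=\ell_\theta(x)$, and let $F$ be a spanning arborescence on which $\ell$ vanishes. Suppose that $\ell+\delta y\geq0$, and let $S$ be a level set of $y$. No edge of $F$ leaves $S$. Hence $v_0\notin S$, and $v\in S$ implies $D_v\subseteq S$, because the path of $F$ to any vertex of $D_v$ passes through $v$. So $S$ is a disjoint union of sets $D_v$. If $\beta(D_v)\geq0$ for all $v$, then $\beta\cdot y\geq0$, and $\rho=\mu$ by \eqref{eq:total}. In the same way, $\rho=\nu$ if $\beta(D_v)\leq0$ for all $v$.

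For the converse, fix $v\neq v_0$. The set $V-D_v$ consists of the vertices reachable from $v_0$ in $G-v$. Take an arborescence spanning it, and extend this to a spanning arborescence $F$ of $G$. No edge of $F$ leaves $D_v$. Let $\ell$ be $0$ on $F$ and $1$ elsewhere, and put $x=A\ell\in K_\Z$. Then $\ell$ is $\theta$-reduced and $\ell+\delta\one_{D_v}\geq0$, so
$$\mu(x)\leq\rho(x)+\beta(D_v)\leq\nu(x).$$
Thus $\rho(x)=\mu(x)$ forces $\beta(D_v)\geq0$, and $\rho(x)=\nu(x)$ forces $\beta(D_v)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The inequalities are Lemma \ref{lem:nonneg}. A numerator in \eqref{eq:gaps} vanishes exactly if the corresponding sum is empty, and Lemma \ref{lem:equality} says when this happens.
\end{proof}

The equality cases give the following extension of root-independence.

\begin{coroll}
Let $G$ be strongly connected. If $d^+(v)\geq d^-(v)$ for all $v\neq v_0$, then $p_{G,v_0}\leq p_{G,w}\leq p_{\overleftarrow G,v_0}$ coefficientwise for every vertex $w$. If $d^+(v)\leq d^-(v)$ for all $v\neq v_0$, then the opposite inequalities hold.
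\end{coroll}
\begin{proof}
Apply Theorem \ref{thm:bounds} to $G$ and to $\overleftarrow G$. In the first case $p_{G,v_0}=J_G$ and $p_{\overleftarrow G,v_0}=I_G$. In the second case $I_G$ and $J_G$ are interchanged.
\end{proof}

\section{A formula for any cographic root polytope, using greedoid polynomials}\label{sec:formula}

Theorem \ref{thm:main} obtains the greedoid polynomial of every rooted digraph from a root polytope. Now we go in the opposite direction. The formula below has the shape of the wall-crossing formulas for quiver representations, and the first step of its proof is the Harder--Narasimhan cancellation used there by Reineke \cite{Reineke}; see also \cite{Joyce}.

Fix a linear order on $V$ and a demand $\theta$. For an ordered partition $\pi=(S_1,\dots,S_k)$ of $V$ into nonempty blocks, let $s_i=\min S_i$. Let $\fw(\pi)$ be the number of \emph{forward} edges, which lead from an earlier block to a later one. Put
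$$\Des(\pi)=\{i<k\mid s_i>s_{i+1}\},\qquad\Neg(\pi)=\{i<k\mid\theta(S_1\cup\dots\cup S_i)<0\}.$$

\begin{thm}\label{thm:formula}
For every connected digraph $G$ and every demand $\theta$,
$$h_\theta(t)=\sum_{\pi:\ \Des(\pi)=\Neg(\pi)}(-1)^{|\Des(\pi)|}\frac{t^{\fw(\pi)}}{(1-t)^{k-1}}\prod_{i=1}^kp_{G[S_i],s_i}(t).$$
In particular, the right side equals $I_G$ if $\theta$ is compatible with $G$, and it equals $J_G$ if $-\theta$ is compatible with $G$.
\end{thm}

By \eqref{eq:hQ}, this also determines $h^*_{\cQ_G}$. If $G$ is Eulerian, then every demand is compatible. Choosing one rooted at $\min V$, only the partition with one block contributes, and we are back at the theorem of \cite{Toth}.

\begin{proof}
Fix $Z\subseteq E$, and call a vertex set closed if no edge of $Z$ leaves it. Unions and intersections of closed sets are closed. Let $\mathcal N$ be the poset of closed sets $S$ with $\theta(S)<0$. It is empty exactly if $Z$ serves $\theta$.

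If $\mathcal N$ is not empty, let $S^*$ be a closed set minimizing $\theta$. For $S\in\mathcal N$ we have
$$\theta(S\cap S^*)=\theta(S)+\theta(S^*)-\theta(S\cup S^*)\leq\theta(S)<0.$$
So $S\mapsto S\cap S^*$ is an order-preserving map of $\mathcal N$ to itself, which lies below both the identity and the constant map $S^*$. Comparable order-preserving maps are homotopic, so the order complex of $\mathcal N$ is contractible. Consequently, the sum of $(-1)^{|\mathcal C|}$ over all chains $\mathcal C$ of $\mathcal N$, including the empty one, is $1$ if $Z$ serves $\theta$ and $0$ otherwise.

Call $\pi$ adapted to $Z$ if $Z$ has no forward edge and, for each $i$, contains a spanning arborescence of $G[S_i]$ rooted at $s_i$. A chain $\mathcal C$ cuts $V$ into layers. In each layer, split off the set reachable from its smallest vertex along edges of $Z$ within the layer, and repeat this with the rest of the layer. We get an adapted partition, and it is the only adapted refinement of the layers with no descent inside a layer. Hence chains are in bijection with pairs $(\pi,D)$, where $\pi$ is adapted and $\Des(\pi)\subseteq D\subseteq\Neg(\pi)$. The chain belonging to such a pair is $\{S_1\cup\dots\cup S_i\mid i\in D\}$.

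For fixed $\pi$, the signs $(-1)^{|D|}$ sum to zero unless $\Des(\pi)=\Neg(\pi)$. Thus the sum of $(-1)^{|\Des(\pi)|}$ over the adapted partitions with $\Des(\pi)=\Neg(\pi)$ is $1$ if $Z$ serves $\theta$, and $0$ otherwise. Multiply this identity by $t^{m-|Z|}(1-t)^{|Z|}$ and sum over $Z$. By \eqref{eq:p}, the sets $Z$ to which a given $\pi$ is adapted have total weight
$$t^{\fw(\pi)}\prod_{i=1}^k(1-t)^{|S_i|-1}p_{G[S_i],s_i}(t).$$
Dividing by $(1-t)^{n-1}$ gives the formula. The last statement is Proposition \ref{prop:sides}.
\end{proof}

\section{Greedoid triangulations for regular oriented matroids}

In this section we prove Theorem \ref{thm:matroid}. The ``if'' direction is the Eulerian case of Theorem \ref{thm:main}, due to \cite{Toth}. For the converse, we reconstruct the vertices of the digraph from the greedoid.

Let $M$ have rank $r$ and ground set $E$, and let $b_e\in\R^r$ be the columns of a totally unimodular matrix representing it. The matroid $M^\pm$ has ground set $E^\pm=\{e,-e\mid e\in E\}$, where $b_{-e}=-b_e$. Now $A$ denotes a totally unimodular matrix representing the dual of $M^\pm$. Its kernel consists of the vectors $(y(b_e))_{e\in E^\pm}$, where $y$ is a linear functional on $\R^r$. In particular, $|\ell|$ is constant on each fiber of $A$.

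Suppose that the dual complex of a greedoid on $E^\pm$ triangulates the root polytope of $A$, and let $\mathcal T$ be the set of bases of the greedoid. The maximal simplices are bases of the dual of $M^\pm$, so the members of $\mathcal T$ are bases of $M^\pm$. By scaling, every nonempty fiber of $A$ contains exactly one vector that vanishes on some member of $\mathcal T$.

A \emph{flat} is a subspace spanned by some of the vectors $b_e$. By regularity, each flat of codimension one is the kernel of a functional taking the values $0,\pm1$ on the vectors $b_e$, and this functional is unique up to sign. The first lemma says that $\mathcal T$ selects one of the two signs. It is part of the known description of triangulations of Lawrence polytopes by signatures, see Ding \cite{Ding}. We include the short proof.

\begin{lemma}\label{lem:signature}
For each basis $B$ of $M$, some $T\in\mathcal T$ is contained in $\pm B=B\cup-B$. For each flat of codimension one, the sign of its functional $y$ can be chosen so that $y(b_e)=1$ whenever $e\in T\in\mathcal T$ and $T-e$ spans the flat.
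\end{lemma}
\begin{proof}
Let $\ell$ be $0$ on $\pm B$ and $1$ elsewhere. A functional that is nonnegative on $\pm B$ is zero, so $\ell$ is the only point of its fiber. Hence $\ell$ vanishes on some $T\in\mathcal T$.

Suppose that $T-e$ and $T'-e'$ both span $\ker y$, where $y(b_e)=1$ and $y(b_{e'})=-1$. The positive and the negative part of the vector $(y(b_f))_{f\in E^\pm}$ are distinct points of the same fiber. They vanish on $T'$ and on $T$, respectively, which is a contradiction.
\end{proof}

We call the functionals with these signs \emph{positive}.

\begin{defn}
An element $e\in E^\pm$ is \emph{extreme} over a flat $F$ if $b_e\notin F$, and $y(b_e)\geq0$ for every positive functional $y$ vanishing on $F$.
\end{defn}

Note that an extreme element stays extreme over every larger flat that does not contain it. The next lemma is the only place where we use the exchange axiom.

\begin{lemma}\label{lem:extreme}
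Let $F\neq\R^r$ be a flat.
\begin{itemize}
\item[(a)] If three elements are extreme over $F$ and pairwise linearly independent modulo $F$, then they are linearly independent modulo $F$.
\item[(b)] There is a positive functional $z$ vanishing on $F$ such that every $e$ with $z(b_e)=1$ is extreme over $F$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Call the elements $f,h,k$. In a linear dependence modulo $F$, all three coefficients are nonzero, so we may assume that those of $f$ and $h$ have the same sign. Take a positive functional $y$ that vanishes on $F$ and $b_k$, but not on $b_f$. Then $y(b_f)>0$ and $y(b_h)\geq0$, which contradicts the dependence.

(b) Let $N$ be the set of those $e\in E$ for which neither $e$ nor $-e$ is extreme over $F$. It contains all elements lying in $F$. It suffices to show that $N$ does not span $\R^r$. Indeed, then some positive functional $z$ vanishes on $N$, and hence on $F$. If $z(b_e)=1$, then one of $e$ and $-e$ is extreme, and it cannot be $-e$.

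Suppose that $N$ contains a basis $B$. Take $T\in\mathcal T$ in $\pm B$, and order it as $f_1,\dots,f_r$ so that all initial segments are feasible. Let $f_i$ be the first element outside $F$. We get a contradiction by showing that $f_i$ is extreme over $F$.

Let $y$ be a positive functional that vanishes on $F$, but not on $b_{f_i}$. There is a basis $B'$ of $M$ such that $\pm B'$ contains $f_1,\dots,f_i$, and all its elements other than $\pm f_i$ lie in $\ker y$. Take $T'\in\mathcal T$ in $\pm B'$. By the exchange axiom, $\{f_1,\dots,f_i\}$ can be extended with elements of $T'$ to some $T''\in\mathcal T$. Then $T''-f_i$ spans $\ker y$, so $y(b_{f_i})=1$.
\end{proof}

Call a sequence of elements \emph{rooted} if each term is extreme over the span of the earlier ones. The span of a rooted sequence is a \emph{rooted flat}. If we concatenate two rooted sequences and omit the terms spanned by earlier ones, the result is rooted. Hence sums of rooted flats are rooted, and a rooted sequence can be extended to span any larger rooted flat. By Lemma \ref{lem:extreme}(b), $\R^r$ is rooted.

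Fix a rooted sequence $e_1,\dots,e_r$. Let $U_i$ be maximal among the rooted flats that contain $b_{e_1},\dots,b_{e_{i-1}}$ but not $b_{e_i}$. Let $y_i$ be the functional given by Lemma \ref{lem:extreme}(b) for $U_i$. By maximality, every element extreme over $U_i$ is proportional to $b_{e_i}$ modulo $U_i$. It follows that $y_i$ has value $1$ on all these elements, including $e_i$, and that
\begin{equation}\label{eq:Ui}
y_i(b_f)=1\quad\text{implies}\quad b_f-b_{e_i}\in U_i.
\end{equation}
Also by maximality, $U_i$ contains every rooted flat on which $y_i$ vanishes. Since $y_i(b_{e_j})=0$ for $j<i$, the functionals $y_1,\dots,y_r$ form a coordinate system. Let $u_1,\dots,u_r$ be the dual basis. We will see that the indices $1,\dots,r$ are the non-root vertices.

\begin{lemma}\label{lem:coordinate}
Every rooted flat $F$ is spanned by some of the vectors $u_i$. If $f$ is extreme over $F$, then $b_f\equiv u_i$ modulo $F$ for some $i$.
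\end{lemma}
\begin{proof}
Let $f$ be extreme over the rooted flat $F$. We claim that at most one coordinate vanishes on $F$ but not on $b_f$. Suppose that $y_i$ and $y_j$ both do, where $i<j$. Then $y_i(b_f)=y_j(b_f)=1$. Let $F'$ be the largest rooted flat in $U_i\cap U_j$. It contains $F$, and it is smaller than $U_j$, because $b_{e_i}$ lies in $U_j$ but not in $U_i$.

Take an element $h$ in $U_j$ that is extreme over $F'$. By the choice of $F'$ we have $b_h\notin U_i$. So $h$ is extreme over $U_i$, and $b_f-b_h\in U_i$ by \eqref{eq:Ui}. On the other hand, $b_f$ and $b_h$ are independent modulo $F'$, since $b_h\notin F'$, and $y_j$ vanishes on $F'$ and $b_h$ but not on $b_f$.

Go from $F'$ to $U_i$ along a rooted sequence. Let $F''$ be the last flat modulo which $b_f$ and $b_h$ are independent, and let $k$ be the next term. Then $f,h,k$ are extreme over $F''$ and dependent modulo $F''$. They are pairwise independent modulo $F''$, as $b_f,b_h\notin U_i$. This contradicts Lemma \ref{lem:extreme}(a), and proves the claim.

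By the claim, on a rooted flat of dimension $d$ at most $d$ coordinates are not identically zero. So it is a coordinate subspace. The second statement follows from the claim as well, since the coordinates are positive functionals.
\end{proof}

\begin{lemma}\label{lem:twoones}
None of the vectors $b_e$, $e\in E^\pm$, has two coordinates equal to $1$.
\end{lemma}
\begin{proof}
Call a pair of distinct indices $\{v,w\}$ bad if $y_v(b_e)=y_w(b_e)=1$ for some $e\in E^\pm$. Let $U_{vw}$ be the largest rooted flat on which $y_v$ and $y_w$ vanish. Suppose that there is a bad pair, and choose one for which $U=U_{vw}$ has maximal dimension. Let $e$ be an element showing that it is bad. Below, congruences are modulo $U$, so only the coordinates in $X=\{i\mid u_i\notin U\}$ matter.

By Lemma \ref{lem:coordinate} and the definition of $U$, every element extreme over $U$ is congruent to $u_v$ or $u_w$. By \eqref{eq:Ui} and Lemma \ref{lem:coordinate}, we have $b_e-u_v\in U_v$. Hence
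\begin{equation}\label{eq:support}
u_i\in U_v\quad\text{for every $i\neq v$ with $y_i(b_e)\neq0$.}
\end{equation}
In particular $u_w\in U_v$, so $U\subsetneq U_v$. A rooted sequence leading from $U$ to $U_v$ must start with an element congruent to $u_w$. Thus $U+\R u_w$ is rooted, and by symmetry so is $U+\R u_v$. Any pair $\{i,j\}\subseteq X$ other than $\{v,w\}$ misses $v$ or $w$. Hence $\dim U_{ij}>\dim U$, and $\{i,j\}$ is not bad. Since $E^\pm$ is closed under negation, no vector $b_f$ has two equal nonzero coordinates in $X$, except possibly at $v$ and $w$.

Let $z$ be the functional given by Lemma \ref{lem:extreme}(b) for $U$, and put $c_i=z(u_i)$. Then $z$ vanishes on all elements not congruent to $\pm u_v$ or $\pm u_w$. The numbers $c_v$ and $c_w$ lie in $\{0,1\}$, and they are not both zero. As $z(b_e)=0$, we cannot have $b_e\equiv u_v+u_w$. By the previous paragraph, the only other possibility is $b_e\equiv u_v+u_w-u_x$ for some $x\in X-\{v,w\}$. Therefore
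\begin{equation}\label{eq:cx}
c_x=c_v+c_w\neq0.
\end{equation}

Now follow a rooted sequence from $U$ to $U_v$. Its first term is congruent to $u_w$. Each later term has $v$-coordinate zero. So it is congruent to $u_i$ or to $u_i-u_j$, where $i\notin\{v,w\}$ is the coordinate it adds and $j$ is a coordinate added earlier. The functional $z$ vanishes on such a term, so $c_i=0$ or $c_i=c_j$. By induction, $c_i\in\{0,c_w\}$ whenever $u_i\in U_v$. By \eqref{eq:support} this applies to $x$, so $c_x=c_w$. By symmetry $c_x=c_v$, which contradicts \eqref{eq:cx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
It remains to finish the ``only if'' direction. All coordinates of the vectors $b_e$ are $0$ or $\pm1$. By Lemma \ref{lem:twoones}, applied to $e$ and $-e$, each of $1$ and $-1$ occurs at most once in $b_e$. Put $u_0=0$. Then $b_e=u_j-u_i$ for some $i,j\in\{0,\dots,r\}$, and we regard $e$ as an edge from $i$ to $j$ (a loop, if $b_e=0$). This defines a digraph $G$ with oriented matroid $M$. It is connected, as $M$ has rank $r$. In $G^\pm$, the edge $e_i$ leads from a smaller vertex to $i$.

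The values of a positive functional $y$ on the edges are given by $\pm\delta\one_S$, where $S$ is the shore of an elementary cut that avoids the vertex $0$. Let $i=\min S$. Then $y$ vanishes on $e_1,\dots,e_{i-1}$, while $e_i$ enters $S$. As $e_i$ is extreme over the span of the earlier terms, the sign is $+$.

By Lemma \ref{lem:signature}, every $T\in\mathcal T$ is therefore a spanning tree in which each edge enters the shore of its fundamental cut that avoids $0$. That is, $T$ is a spanning arborescence of $G^\pm$ rooted at $0$. By the same lemma, every spanning tree has an orientation belonging to $\mathcal T$, so all spanning arborescences rooted at $0$ occur.
\end{proof}

\end{document}
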